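\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathbf{W}}
\DeclareMathOperator{\Capa}{Cap}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Wolff's inequality for Markov semigroups]{Wolff's inequality and capacitary estimates for arbitrary symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $r>0$ and $1<p<\infty$ for which Wolff's inequality
\[
\big\|(1+L)^{-r/2}\mu\big\|_{p'}^{p'}\approx
\int_X\int_0^\infty\big(t^{rp/2}e^{-t(1+L)}\mu\big)^{p'-1}\,\frac{dt}{t}\,d\mu
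\]
holds for every symmetric Markov semigroup $e^{-tL}$. This happens exactly when $rp<2$ or $p=2$.

We also show that the capacitary strong type inequality for $(r,p)$-capacities holds for every such semigroup exactly when $rp<2$ or $(r,p)=(1,2)$. These are also the exact conditions for the capacities to be stable under bounded changes of the Dirichlet form.

No doubling condition, heat kernel bound or truncation property is assumed, and the constants depend only on $r$ and $p$. For all other exponents there are counterexamples on complete Riemannian surfaces.
\end{abstract}
\maketitle

\section{Introduction}\label{Sect:Intro}

We study the Bessel potentials
\[
V_rf:=(1+L)^{-r/2}f=\frac{1}{\Gamma(r/2)}\int_0^\infty t^{r/2}e^{-t}P_tf\,\frac{dt}{t},\qquad r>0,
\]
of a symmetric Markov semigroup $P_t=e^{-tL}$ on a $\sigma$-finite measure space $(X,m)$. Thus $L\ge0$ is self-adjoint in $L^2(m)$, and $0\le f\le1$ implies $0\le P_tf\le1$. The Dirichlet form of $L$ is denoted by $(\E,\F)$. Examples include the heat semigroup of any Riemannian manifold or weighted graph, and the Ornstein--Uhlenbeck semigroup on Wiener space.

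For $1<p<\infty$, the capacity of a measurable set $E$ is
\[
C_{r,p}(E):=\inf\{\|f\|_p^p:\ f\ge0,\ V_rf\ge1\ \text{a.e. on }E\}.
\]
On open sets this is the $(r,p)$-capacity of Fukushima and Kaneko \cite{FK}.

For $L=-\Delta$ on $\R^n$, the theory of these capacities rests on two inequalities (see \cite{AH}). The first is Wolff's inequality \cite{HW}. If the averages over balls in the Wolff potential are replaced by heat averages,
\[
\W_{r,p}\mu:=\int_0^\infty\big(t^{rp/2}e^{-t}P_t\mu\big)^{p'-1}\,\frac{dt}{t},\qquad p'=\frac{p}{p-1},
\]
then it takes a form which makes sense for any semigroup:
\begin{equation}\label{Wolff}
A^{-1}\int_X\W_{r,p}\mu\,d\mu\le\int_X(V_r\mu)^{p'}dm\le A\int_X\W_{r,p}\mu\,d\mu .
\end{equation}
Here a measure $\mu=g\,dm$ is identified with its density. The second is the capacitary strong type inequality of Maz'ya, Adams, Dahlberg and Hansson (see \cite[Ch.~7]{AH}),
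\begin{equation}\label{CSI}
\int_0^\infty C_{r,p}(\{|V_rf|>t\})\,d(t^p)\le A\,\|f\|_p^p,\qquad f\in L^p(m).
\end{equation}

Wolff's inequality has been extended to dyadic and radial kernels in \cite{COV}, and to trees and Ahlfors regular spaces in \cite{ARSW}. These proofs use a system of dyadic cubes.

Inequality \eqref{CSI} is known for general Dirichlet forms when $(r,p)=(1,2)$; see \cite{Vo} and \cite[Sect.~2.4]{FOT}. Fukushima and Uemura \cite{FU} treated Besov spaces with contractive $p$-norms. Ben Amor \cite{BA} proved \eqref{CSI} and the resulting trace theorem for $p\ge2$, under the hypothesis that the space $V_r(L^p)$ is contractive.

For $p\ne2$, it has to our knowledge been an open problem whether \eqref{Wolff} and \eqref{CSI} require any such hypothesis. We settle this for all $r$ and $p$. Our main results and their consequences are the following.

\begin{Thm}\label{thm-Wolff}
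Let $r>0$ and $1<p<\infty$, and suppose $rp<2$ or $p=2$. Then \eqref{Wolff} holds with $A=A(r,p)$ for every symmetric Markov semigroup and every $\mu=g\,dm$, where $g\ge0$ is measurable. For the heat semigroup of a connected Riemannian manifold, it holds for every nonnegative Radon measure $\mu$.
\end{Thm}

\begin{Thm}\label{thm-CSI}
Suppose $rp<2$ or $(r,p)=(1,2)$. Then \eqref{CSI} holds with $A=A(r,p)$ for every symmetric Markov semigroup. If $rp<2$, then, with constants depending only on $r$ and $p$,
\begin{equation}\label{formula}
C_{r,p}(E)\approx\inf\sum_{j\ge1}2^{jrp/2}\big(\|w_j\|_2^2+2^{-j}\E(w_j)\big),
\end{equation}
where the infimum is over nonnegative $w_j\in\F$ such that $\sum_jw_j^{2/p}\ge1$ a.e.\ on $E$.
\end{Thm}

The terminology in the next statement is recalled in Sect.~\ref{sub:cap}.

\begin{Cor}\label{cor-trace}
Suppose $rp<2$ and $p\le s<\infty$, and let $V_r(L^p)$ be regular. Let $\mu$ be a Borel measure which vanishes on sets of zero capacity. Then $f\mapsto\widetilde{V_rf}$ is bounded from $L^p(m)$ to $L^s(\mu)$ if and only if $\mu(U)^{p/s}\le K\,C_{r,p}(U)$ for some $K$ and all open sets $U$.
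\end{Cor}

\begin{Cor}\label{cor-stable}
Suppose $rp<2$.
\begin{itemize}
\item[(i)] Let $(\E',\F')$ be a Dirichlet form in $L^2(m')$, with capacity $C'_{r,p}$. If $K^{-1}m\le m'\le Km$, $\F\subset\F'$ and $\E'\le K\E$ on $\F$, then $C'_{r,p}\le A(r,p)K\,C_{r,p}$. In particular, bi-Lipschitz equivalent Riemannian metrics have comparable $(r,p)$-capacities.
\item[(ii)] If $r_1p_1<rp$, or if $r_1p_1=rp$ and $p_1\ge p$, then $C_{r_1,p_1}\le A\,C_{r,p}$, where $A$ depends only on the four exponents.
\end{itemize}
\end{Cor}

In $\R^n$, statement (ii) is classical, with constants depending on $n$; see \cite[Sect.~5.5]{AH}. The ranges in Theorems \ref{thm-Wolff} and \ref{thm-CSI} are exact, including at the endpoint $rp=2$.

\begin{Thm}\label{thm-sharp}
Suppose $rp\ge2$ and $(r,p)\ne(1,2)$. Then there is a smooth complete connected Riemannian surface on which:
\begin{itemize}
\item[(i)] if $p\neq2$, \eqref{Wolff} fails for every $A$, already for bounded densities;
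\item[(ii)] \eqref{CSI} fails for every $A$;
\item[(iii)] some smooth bi-Lipschitz equivalent metric has an $(r,p)$-capacity which is not comparable to $C_{r,p}$ on open sets.
\end{itemize}
\end{Thm}

Let us outline the argument. Put $G_\lambda=(\lambda+L)^{-1}$. Symmetry and Jensen's inequality show that $\|V_r\mu\|_{p'}^{p'}$ is comparable to a weighted sum of the integrals $\int(G_\lambda\mu)^{p'}dm$ over dyadic $\lambda$. The difficulty is to replace integration against $m$ by integration against $\mu$. In $\R^n$ this is done one scale at a time, because $P_t\mu$ is essentially constant on balls of radius $\sqrt t$. No such property is available here.

Instead we use the generalized Green energy $\EE_\lambda[\mu]=\int(G_\lambda\mu)^{p'-1}d\mu$, studied for elliptic operators by Seesanea and Verbitsky \cite{SV}. It satisfies a quasi-triangle inequality, which together with the resolvent identity gives
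\[
\EE_\lambda[\mu]\le A_0\big(\EE_\Lambda[\mu]+\Lambda\|G_\lambda\mu\|_{p'}^{p'}\big),\qquad \lambda<\Lambda .
\]
The constant $A_0$ does not depend on $\Lambda/\lambda$. When $rp<2$, the weights in the sum over scales increase geometrically, so the first term on the right can be absorbed. This proves \eqref{Wolff}. Formula \eqref{formula} follows by duality, and it reduces \eqref{CSI} to truncations in $\F$.

Sect.~\ref{Sect:Prelim} contains notation and the known facts that we use. Wolff's inequality is proved in Sect.~\ref{Sect:Energy}, the results on capacities in Sect.~\ref{Sect:Cap}, and Theorem \ref{thm-sharp} in Sect.~\ref{Sect:Sharp}.

\section{Preliminaries}\label{Sect:Prelim}

Throughout, we write $V=V_r$, $\W=\W_{r,p}$, $C=C_{r,p}$, and
\[
\alpha=\frac r2,\quad \theta=\frac{rp}{2},\quad q=p',\quad \gamma=q-1=\frac qp,\quad \lambda_j=2^j\ \ (j\ge1).
\]
Note that $\theta\gamma=\alpha q$ and $(1-\alpha)q=1+(1-\theta)\gamma$. The constants implicit in $\lesssim$ and $\approx$ depend only on $r$ and $p$.

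\subsection{Semigroups and potentials}
The semigroup $P_t$ extends to a strongly continuous contraction semigroup on $L^s(m)$, $1\le s<\infty$. By monotone limits it also acts on all nonnegative measurable functions. We use jointly measurable versions of $P_tg(x)$. Set
\[
T_t=e^{-t}P_t,\qquad G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt,\qquad \E_\lambda(w)=\E(w)+\lambda\|w\|_2^2 .
\]
Then $\|\lambda G_\lambda\|_{s\to s}\le1$. For $h\ge0$, Jensen's inequality reads
\begin{equation}\label{Jensen}
T_t(h^\gamma)\le(T_th)^\gamma\ \text{ if }\gamma\le1,\qquad
T_t(h^\gamma)\ge(T_th)^\gamma\ \text{ if }\gamma\ge1 .
\end{equation}
We denote by $\F_+$ and $\D$ the cones of nonnegative functions in $\F$ and in $L^1\cap L^\infty$, respectively.

\subsection{Capacities}\label{sub:cap}
The set function $C$ is monotone and subadditive. We call $V(L^p)$ \emph{regular} if $X$ is a separable metric space, $m$ is a Borel measure of full support, and continuous functions are dense in $V(L^p)$ for the norm $\|Vf\|:=\|f\|_p$. In this case put
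\[
\Capa(E)=\inf\{C(U):\ U\supset E,\ U\text{ open}\}.
\]
By \cite{FK}, every $u\in V(L^p)$ has a version $\tilde u$ which is quasicontinuous with respect to $\Capa$. Moreover, if $u\ge1$ a.e.\ on an open set, then $\tilde u\ge1$ quasi-everywhere on it. Regularity is used only in Corollary \ref{cor-trace}.

\subsection{Some known results}
We need the analyticity of $P_t$ in $L^q$.

\begin{Thm}[\cite{St, LP}]\label{thm-Stein}
For $1<q<\infty$ there is a constant $c_q$, depending only on $q$, such that $\|LP_t\|_{q\to q}\le c_q/t$ for all $t>0$.
\end{Thm}

The next lemma collects the Stroock--Varopoulos inequality \cite{Va}, Hardy's inequality for Dirichlet forms \cite{Fi}, and the contraction property. We recall the proof, since no topology is assumed.

\begin{Lem}\label{lem-known}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] Let $1<s<\infty$, $0\le g\in L^s$ and $u=G_\lambda g$. Then $u^{s/2}\in\F$, and, with $\kappa_s=\frac{s^2}{4(s-1)}\ge1$,
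\[
\kappa_s^{-1}\E(u^{s/2})+\lambda\|u\|_s^s\le\int u^{s-1}g\,dm .
\]
\item[(ii)] If $g\in\D$, $w\in\F_+$ and $\varepsilon>0$, then
\[
\int\frac{w^2g}{G_\lambda g+\varepsilon}\,dm\le\E_\lambda(w).
\]
\item[(iii)] Let $F=(F_k):[0,\infty)^n\to\ell^2$ satisfy $F(0)=0$ and $\|F(a)-F(b)\|^2\le\sum_ic_i|a_i-b_i|^2$. If $w_1,\dots,w_n\in\F_+$, then $F_k(w_1,\dots,w_n)\in\F$ and
\[
\sum_k\E\big(F_k(w_1,\dots,w_n)\big)\le\sum_ic_i\,\E(w_i).
\]
\end{itemize}
\end{Lem}

\begin{proof}
Put $\E^t(f,h)=t^{-1}\int(f-P_tf)h\,dm$. For $w\in L^2$ we have $\E^t(w,w)\uparrow\E(w)$ as $t\downarrow0$, and the limit is finite exactly when $w\in\F$. For simple functions with values $f_a,h_a$ on disjoint sets of finite measure,
\[
\E^t(f,h)=\sum_{a<b}k_{ab}(f_a-f_b)(h_a-h_b)+\sum_ak_af_ah_a,\qquad k_{ab},k_a\ge0 .
\]
We apply the elementary inequalities
\begin{gather*}
(x^{s/2}-y^{s/2})^2\le\kappa_s(x-y)(x^{s-1}-y^{s-1}),\\
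(x-y)\Big(\frac{\xi^2}{x+\varepsilon}-\frac{\eta^2}{y+\varepsilon}\Big)\le(\xi-\eta)^2,
\end{gather*}
valid for $x,y\ge0$, and approximate by simple functions. For $u=G_\lambda g$ and bounded $w$, this gives
\[
\E^t(u^{s/2},u^{s/2})\le\kappa_s\E^t(u,u^{s-1}),\qquad
\E^t\Big(u,\frac{w^2}{u+\varepsilon}\Big)\le\E^t(w,w).
\]
In the same way we get (iii) for $\E^t$. Now let $t\downarrow0$, using $t^{-1}(u-P_tu)\to g-\lambda u$ in $L^s$ for (i), and in $L^2$ for (ii). For unbounded $w$, apply (ii) to $\min(w,n)$ and let $n\to\infty$.
\end{proof}

The following estimate \cite[Lemma 2.5]{GV} is needed only for singular measures on manifolds.

\begin{Thm}[\cite{GV}]\label{thm-GV}
Let $G$ be a positive lower semicontinuous kernel on a locally compact space. Suppose that, for all Radon measures $\omega\ge0$, the bound $G\omega\le1$ on $\operatorname{supp}\omega$ implies $G\omega\le1$ everywhere. Then $(G\omega)^s\le s\,G\big((G\omega)^{s-1}d\omega\big)$ for $s\ge1$.
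\end{Thm}

By the Maria--Frostman maximum principle, it applies to the Green function of $-\Delta+\lambda$ on a connected Riemannian manifold.

\section{Nonlinear energy of measures}\label{Sect:Energy}

For measurable $g\ge0$, define
\[
\EE_\lambda[g]:=\int(G_\lambda g)^\gamma g\,dm,\qquad H(t):=\|T_{t/2}g\|_q^q .
\]
We compare the five quantities
\begin{gather*}
I(g)=\|Vg\|_q^q,\qquad J(g)=\int_0^\infty t^{\alpha q}H(t)\,\frac{dt}t,\qquad W(g)=\int g\,\W g\,dm,\\
R(g)=\sum_{j\ge1}\lambda_j^{(1-\alpha)q}\|G_{\lambda_j}g\|_q^q,\qquad
S(g)=\sum_{j\ge1}\lambda_j^{(1-\theta)\gamma}\,\EE_{\lambda_j}[g].
\end{gather*}

\begin{Thm}\label{thm-energy}
If $\theta<1$, then $I(g)\approx J(g)\approx R(g)\approx S(g)\approx W(g)$ for all measurable $g\ge0$.
\end{Thm}

\begin{Rem}
By monotone convergence it is enough to consider $g\in\D$. We assume $g\in\D$ and $\theta<1$ in the next four lemmas. In particular, $\alpha<1$.
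\end{Rem}

In $\R^n$, our first lemma corresponds to the known fact that the positive cones of the Bessel and Besov spaces of negative order coincide \cite[Ch.~4]{AH}.

\begin{Lem}\label{lem-IJR}
We have $I(g)\approx J(g)\approx R(g)$.
\end{Lem}

\begin{proof}
We first show $I\lesssim J$. Let $u=\Gamma(\alpha)Vg=\int_0^\infty t^{\alpha-1}T_tg\,dt$.

$\bullet$ Case $\gamma\le1$. Put $A_t=\int_0^ts^{\alpha-1}T_sg\,ds$. Then
\[
u^q=q\int_0^\infty t^{\alpha-1}T_tg\,A_t^\gamma\,dt .
\]
By symmetry, \eqref{Jensen} and H\"older's inequality,
\begin{align*}
\int T_tg\,A_t^\gamma\,dm&\le\int T_{t/2}g\,(T_{t/2}A_t)^\gamma\,dm\\
&\le\|T_{t/2}g\|_q\,\|T_{t/2}A_t\|_q^\gamma\le(t^\alpha/\alpha)^\gamma H(t).
\end{align*}
Integration in $t$ gives $I\lesssim J$.

$\bullet$ Case $\gamma>1$. Put $B_t=\int_t^\infty s^{\alpha-1}T_sg\,ds$, so that $u^q=q\int_0^\infty t^{\alpha-1}T_tg\,B_t^\gamma\,dt$. By \eqref{Jensen}, symmetry and H\"older's inequality,
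\[
\int T_tg\,(T_sg)^\gamma\,dm\le\int T_{t+s/2}g\,(T_{s/2}g)^\gamma\,dm\le H(s).
\]
Minkowski's inequality in $L^\gamma(T_tg\,dm)$ and the one-dimensional Hardy inequality now yield
\[
\|u\|_q^q\le q\int_0^\infty t^{\alpha-1}\Big(\int_t^\infty s^{\alpha-1}H(s)^{1/\gamma}ds\Big)^\gamma dt\le q(\gamma/\alpha)^\gamma J(g).
\]

Next, Theorem \ref{thm-Stein} gives
\[
\|P_{t/2}g\|_q=\|(\lambda+L)P_{t/2}G_\lambda g\|_q\le(\lambda+2c_q/t)\|G_\lambda g\|_q .
\]
Take $\lambda=\lambda_j$ for $2^{-j}<t\le2^{1-j}$, and $\lambda=\lambda_1$ for $t>1$. Since $T_{t/2}=e^{-t/2}P_{t/2}$, we obtain $J\lesssim R$.

Finally, $\lambda_j\ge2$ and $\alpha<1$ imply
\[
\sum_j\lambda_j^{1-\alpha}e^{-\lambda_jt}\le e^{-t}\sum_j\lambda_j^{1-\alpha}e^{-\lambda_jt/2}\lesssim t^{\alpha-1}e^{-t}.
\]
Hence $\sum_j\lambda_j^{1-\alpha}G_{\lambda_j}g\lesssim Vg$. The terms are nonnegative, so $R\lesssim I$.
\end{proof}

The first assertion of the next lemma is a version for Dirichlet forms of energy estimates for Green potentials in \cite[Theorem 3.1, Lemma 4.3]{SV} and \cite{Ve}. The second is the estimate between scales announced in the Introduction.

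\begin{Lem}\label{lem-scales}
Let $\|g\|_{(\lambda)}=\sup\{\int w^{2/p}g\,dm:\ w\in\F_+,\ \E_\lambda(w)\le1\}$. Then
\begin{equation}\label{variational}
\|g\|_{(\lambda)}^q\le\EE_\lambda[g]\le\kappa_q^\gamma\,\|g\|_{(\lambda)}^q .
\end{equation}
Moreover, for $0<\lambda<\Lambda$ and $A_0=(2\kappa_q)^\gamma$,
\begin{equation}\label{scales}
\lambda\|G_\lambda g\|_q^q\le\EE_\lambda[g]\le A_0\big(\EE_\Lambda[g]+\Lambda\|G_\lambda g\|_q^q\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $u=G_\lambda g$. By H\"older's inequality,
\begin{equation}\label{trivial}
\EE_\lambda[g]\le\lambda^{-\gamma}\|g\|_q^q<\infty .
\end{equation}
For $w\in\F_+$, H\"older's inequality also gives
\[
\int w^{2/p}g\,dm\le\Big(\int\frac{w^2g}{u+\varepsilon}\,dm\Big)^{1/p}\Big(\int(u+\varepsilon)^\gamma g\,dm\Big)^{1/q}.
\]
Using Lemma \ref{lem-known}(ii) and letting $\varepsilon\to0$, we get
\begin{equation}\label{Holder}
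\int w^{2/p}g\,dm\le\E_\lambda(w)^{1/p}\,\EE_\lambda[g]^{1/q}.
\end{equation}
This is the first inequality in \eqref{variational}. For the second, take $w=u^{q/2}$. Then $w^{2/p}=u^\gamma$, and $\E_\lambda(w)\le\kappa_q\EE_\lambda[g]$ by Lemma \ref{lem-known}(i). Thus $\EE_\lambda[g]\le\|g\|_{(\lambda)}(\kappa_q\EE_\lambda[g])^{1/p}$, as required.

The first inequality in \eqref{scales} is contained in Lemma \ref{lem-known}(i). For the second, put $h=(\Lambda-\lambda)u\in\D$, so that $u=G_\Lambda(g+h)$. Since $\|\cdot\|_{(\Lambda)}$ is subadditive, \eqref{variational} implies
\[
\EE_\lambda[g]\le\int u^\gamma(g+h)\,dm=\EE_\Lambda[g+h]\le A_0\big(\EE_\Lambda[g]+\EE_\Lambda[h]\big).
\]
By \eqref{trivial}, $\EE_\Lambda[h]\le\Lambda^{-\gamma}\|h\|_q^q\le\Lambda\|u\|_q^q$.
\end{proof}

\begin{Lem}\label{lem-RS}
We have $R(g)\le S(g)\lesssim R(g)$.
\end{Lem}

\begin{proof}
The first inequality follows from \eqref{scales}. By \eqref{trivial},
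\[
S(g)\le\|g\|_q^q\sum_j\lambda_j^{-\theta\gamma}<\infty .
\]
Apply \eqref{scales} with $\lambda=\lambda_j$ and $\Lambda=\lambda_{j+l}$, multiply by $\lambda_j^{(1-\theta)\gamma}$, and sum over $j$. This gives
\[
S(g)\le A_0\,2^{-l(1-\theta)\gamma}S(g)+A_0\,2^lR(g).
\]
As $\theta<1$, we can choose $l=l(r,p)$ so that $A_0\,2^{-l(1-\theta)\gamma}\le\frac12$.
\end{proof}

The following lemma completes the proof of Theorem \ref{thm-energy}.

\begin{Lem}\label{lem-W}
If $\gamma\ge1$, then $S(g)\lesssim W(g)\le J(g)$. If $\gamma\le1$, then $J(g)\le W(g)\lesssim S(g)$.
\end{Lem}

\begin{proof}
By symmetry and Fubini's theorem,
\[
H(t)=\int g\,T_{t/2}\big((T_{t/2}g)^\gamma\big)dm,\qquad
W(g)=\int_0^\infty t^{\alpha q}\int g\,(T_tg)^\gamma dm\,\frac{dt}t .
\]
Both comparisons between $J$ and $W$ therefore follow from \eqref{Jensen}.

$\bullet$ Case $\gamma\ge1$. Let $k(s)=s^{1-\theta}e^{-s/2}$. Since $\lambda_j\ge2$,
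\[
\lambda_j^{1-\theta}G_{\lambda_j}g\le\int_0^\infty k(\lambda_jt)\,t^\theta T_tg\,\frac{dt}t .
\]
We have $\int_0^\infty k(s)\frac{ds}s\lesssim1$ and $\sum_jk(\lambda_jt)\lesssim1$. Jensen's inequality in $t$ gives
\begin{equation}\label{pointwise}
\sum_j\big(\lambda_j^{1-\theta}G_{\lambda_j}g\big)^\gamma\lesssim\W g ,
\end{equation}
and so $S\lesssim W$.

$\bullet$ Case $\gamma\le1$. By concavity,
\[
\int_{2^{-j}}^{2^{1-j}}(t^\theta T_tg)^\gamma\frac{dt}t
\lesssim\Big(\lambda_j^{1-\theta}\int_{2^{-j}}^{2^{1-j}}P_tg\,dt\Big)^\gamma
\lesssim\big(\lambda_j^{1-\theta}G_{\lambda_j}g\big)^\gamma .
\]
Similarly, since $\theta\gamma<1$,
\[
\int_1^\infty(t^\theta T_tg)^\gamma\frac{dt}t\le\int_0^\infty e^{-\gamma t}(P_tg)^\gamma dt\lesssim(G_\gamma g)^\gamma .
\]
Hence $W(g)\lesssim S(g)+\EE_\gamma[g]$. The resolvent identity gives $\|G_\gamma g\|_q\le\frac2\gamma\|G_2g\|_q$. Therefore \eqref{scales}, with $\lambda=\gamma$ and $\Lambda=2$, shows that
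\[
\EE_\gamma[g]\lesssim\EE_2[g]+\|G_2g\|_q^q\lesssim S(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Wolff}]
If $p=2$, then $V_rV_r=V_{2r}$ gives the identity $\Gamma(r)\|V\mu\|_2^2=\int\W\mu\,d\mu$. If $\theta<1$ and $\mu=g\,dm$, apply Theorem \ref{thm-energy}.

It remains to treat a Radon measure $\mu$ on a manifold, with $\theta<1$. The five quantities are then defined by means of the heat kernel. By monotone convergence we may assume that $\mu$ has compact support.

As $\varepsilon\to0$, we have $P_{t+\varepsilon}\mu\to P_t\mu$ locally uniformly for each $t>0$, and $P_\varepsilon\mu\,dm\to\mu$ vaguely. Fatou's lemma and the contractivity of $P_\varepsilon$ show that the values of $I$, $J$ and $R$ at $P_\varepsilon\mu$ tend to their values at $\mu$. Hence $I(\mu)\approx J(\mu)\approx R(\mu)$. Fatou's lemma also gives
\[
W(\mu)\le\liminf_{\varepsilon\to0}W(P_\varepsilon\mu)\lesssim I(\mu).
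\]

Conversely, if $\gamma\le1$, the proof of $J\le W$ in Lemma \ref{lem-W} applies to $\mu$ unchanged. If $\gamma>1$, the same is true of \eqref{pointwise}, so $S(\mu)\lesssim W(\mu)$. Theorem \ref{thm-GV} and $\lambda G_\lambda1\le1$ give
\[
\lambda\int(G_\lambda\mu)^qdm\le q\int(G_\lambda\mu)^\gamma d\mu ,
\]
whence $R(\mu)\le qS(\mu)$. In both cases $I(\mu)\lesssim W(\mu)$.
\end{proof}

\begin{Rem}
The constants do not depend on $L$, so we may replace $L$ by $L/\varepsilon$ and let $\varepsilon\downarrow0$. By monotone convergence, Theorem \ref{thm-Wolff} also holds for the Riesz potentials $L^{-r/2}\mu$, with the factor $e^{-t}$ removed from $\W$.
\end{Rem}

\section{Capacitary inequalities}\label{Sect:Cap}

In this section we prove Theorem \ref{thm-CSI} and its corollaries. Put $\beta=2/p\in(0,2)$. For measurable $u\ge0$, define
\begin{align*}
\Phi(u)&=\inf\{\|f\|_p^p:\ f\ge0,\ Vf\ge u\text{ a.e.}\},\\
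\Psi(u)&=\inf\Big\{\sum_{j\ge1}\lambda_j^{\theta-1}\E_{\lambda_j}(w_j):\ w_j\in\F_+,\ \sum_{j\ge1}w_j^\beta\ge u\text{ a.e.}\Big\}.
\end{align*}
Both are homogeneous of degree $p$. Formula \eqref{formula} is the case $u=1_E$ of the next theorem.

\begin{Thm}\label{thm-major}
If $\theta<1$, then $\Phi(u)\approx\Psi(u)$ for all measurable $u\ge0$.
\end{Thm}

We use a standard duality argument.

\begin{Lem}\label{lem-dual}
Let $Y$ be a reflexive Banach space, and let $B:Y\to L^p$ be bounded and linear. Suppose $u\ge0$ and $\int ug\,dm\le b\|B^*g\|$ for all $g\in\D$. Then $u\le By$ for some $y\in Y$ with $\|y\|\le b$.
\end{Lem}

\begin{proof}
The hypothesis shows that $u\in L^p$, and it extends to all nonnegative $g\in L^q$. The set $\{By-h:\ \|y\|\le b,\ 0\le h\in L^p\}$ is convex and weakly closed. If it does not contain $u$, then some $g\in L^q$ strictly separates $u$ from it. This forces $g\ge0$ and $\int ug\,dm>b\|B^*g\|$, a contradiction.
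\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-major}]
Suppose $u\le\sum_jw_j^\beta$, and let $b^p=\sum_j\lambda_j^{\theta-1}\E_{\lambda_j}(w_j)$ be finite. For $g\in\D$, by \eqref{Holder}, H\"older's inequality and Theorem \ref{thm-energy},
\[
\int ug\,dm\le\sum_j\E_{\lambda_j}(w_j)^{1/p}\,\EE_{\lambda_j}[g]^{1/q}\le b\,S(g)^{1/q}\lesssim b\,\|Vg\|_q .
\]
Lemma \ref{lem-dual} with $B=V$ gives $f$ such that $u\le Vf\le V|f|$ and $\|f\|_p\lesssim b$. Hence $\Phi\lesssim\Psi$.

Conversely, suppose $u\le Vf$ with $f\in L^p$. Then
\[
\int ug\,dm\le\|f\|_p\|Vg\|_q\lesssim\|f\|_p\,R(g)^{1/q},\qquad g\in\D .
\]
Let $Y=\ell^p(L^p)$ and $B(h_j)=\sum_j\lambda_j^{1-\alpha}G_{\lambda_j}h_j$. This operator is bounded because $\sum_j\lambda_j^{-\alpha}<\infty$, and $\|B^*g\|^q=R(g)$. By Lemma \ref{lem-dual}, after taking absolute values, there are $h_j\ge0$ with
\[
u\le\sum_j\lambda_j^{1-\alpha}G_{\lambda_j}h_j,\qquad\sum_j\|h_j\|_p^p\lesssim\|f\|_p^p .
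\]
Put $w_j=(\lambda_j^{1-\alpha}G_{\lambda_j}h_j)^{p/2}$, so that $u\le\sum_jw_j^\beta$. Lemma \ref{lem-known}(i) with $s=p$ gives
\[
\E_{\lambda_j}(w_j)\le\kappa_p\lambda_j^{(1-\alpha)p}\int(G_{\lambda_j}h_j)^{p-1}h_j\,dm\le\kappa_p\lambda_j^{1-\theta}\|h_j\|_p^p .
\]
Hence $\Psi\lesssim\Phi$.
\end{proof}

To prove \eqref{CSI}, we split each $w_j$ according to the size of the partial sum $\sum_{i\le j}w_i^\beta$. When $p>2$, this sum is not a locally Lipschitz function of the $w_i$, so we regularize it first.

\begin{Lem}\label{lem-cutoff}
For $j\ge1$ and $a\in[0,\infty)^j$, let $\sigma_j(a)=\sum_{i\le j}a_i^\beta$. There are functions $F_{j,k}:[0,\infty)^j\to[0,\infty)$, $k\in\Z$, such that
\begin{gather}
F_{j,k}(a)=a_j\quad\text{if }2^k\le\sigma_j(a)\le3\cdot2^k,\label{F1}\\
\sum_kF_{j,k}(a)^2\le7a_j^2,\label{F2}\\
\sum_k|F_{j,k}(a)-F_{j,k}(b)|^2\lesssim\sum_{i\le j}(1+j-i)^{2p+2}|a_i-b_i|^2 .\label{F3}
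\end{gather}
\end{Lem}

\begin{proof}
Put $y_i=a_i+(1+j-i)^{-p}a_j$ and $\sigma=\sum_{i\le j}y_i^\beta$. Since $\beta<2$ and $p\beta=2$,
\[
\sigma_j\le\sigma\le2\sigma_j+2a_j^\beta\sum_{l\ge1}l^{-2}\le6\sigma_j .
\]
Fix a smooth function $0\le\eta\le1$ which equals $1$ on $[1,18]$ and is supported in $[\frac12,32]$. Define
\[
F_{j,k}(a)=a_j\,\eta\big(2^{-k}\sigma(a)\big).
\]
Then \eqref{F1} holds. For each $a$, at most seven values of $k$ satisfy $2^{-k}\sigma(a)\in\operatorname{supp}\eta$, which gives \eqref{F2}.

Suppose $a_j>0$. For $i<j$ we have $a_j\le(1+j-i)^py_i$, so
\[
a_j\,\partial_i\sigma=\beta a_jy_i^{\beta-1}\le\beta(1+j-i)^p\sigma .
\]
Also $a_j\,\partial_j\sigma\le\beta\sigma$ by Euler's identity, since $\sigma$ is increasing in each variable and homogeneous of degree $\beta$. Thus the $\ell^2$-valued map $F_j=(F_{j,k})_k$ satisfies $\|\partial_iF_j\|\lesssim(1+j-i)^p$ on $\{a_j>0\}$. By \eqref{F2}, it is continuous where $a_j=0$. Therefore
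\[
\|F_j(a)-F_j(b)\|\lesssim\sum_{i\le j}(1+j-i)^p|a_i-b_i|,
\]
and \eqref{F3} follows from Schwarz's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CSI}]
We also use Maz'ya's truncations
\[
\tau_k(s)=\min\big\{(s-2^{(k-1)/\beta})_+,\ 2^{k/\beta}-2^{(k-1)/\beta}\big\},\qquad s\ge0,\ k\in\Z .
\]
They satisfy $\sum_k|\tau_k(s)-\tau_k(s')|=|s-s'|$. By Lemma \ref{lem-known}(iii),
\begin{equation}\label{tau}
\sum_k\E_\lambda(\tau_k(w))\le\E_\lambda(w),\qquad w\in\F_+ .
\end{equation}
If $(r,p)=(1,2)$, then $C(E)=\inf\{\E_1(w):\ w\ge1\text{ a.e.\ on }E\}$, and \eqref{tau} gives \eqref{CSI} in the usual way.

Let $\theta<1$ and $f\in L^p$. By Theorem \ref{thm-major}, there are $w_j\in\F_+$ with
\[
|Vf|\le\sum_jw_j^\beta,\qquad\sum_j\lambda_j^{\theta-1}\E_{\lambda_j}(w_j)\lesssim\|f\|_p^p .
\]
Set $w_{j,k}=\tau_k(w_j)+F_{j,k}(w_1,\dots,w_j)$. We claim that
\begin{equation}\label{claim}
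\sum_jw_{j,k}^\beta\gtrsim2^k\qquad\text{a.e.\ on }E_k:=\{|Vf|>2^{k+1}\}.
\end{equation}
Fix a point where $\sum_jw_j^\beta>2^{k+1}$. If $w_j^\beta>2^k$ for some $j$, then $\tau_k(w_j)^\beta\approx2^k$, and \eqref{claim} holds.

Otherwise, let $j_1$ and $j_2$ be the first indices at which $\sigma_j=\sum_{i\le j}w_i^\beta$ exceeds $2^k$ and $2^{k+1}$, respectively. Then $2^k<\sigma_j\le3\cdot2^k$ for $j_1\le j\le j_2$. By \eqref{F1}, with $\sigma_0=0$,
\[
\sum_jw_{j,k}^\beta\ge\sigma_{j_2}-\sigma_{j_1-1}>2^k .
\]
This proves \eqref{claim}.

We now combine \eqref{claim} and Theorem \ref{thm-major} with \eqref{F2}, \eqref{F3}, \eqref{tau} and Lemma \ref{lem-known}(iii):
\begin{align*}
\sum_k2^{kp}C(E_k)&\lesssim\sum_j\lambda_j^{\theta-1}\sum_k\E_{\lambda_j}(w_{j,k})\\
&\lesssim\sum_j\lambda_j^\theta\|w_j\|_2^2+\sum_i\E(w_i)\sum_{j\ge i}\lambda_j^{\theta-1}(1+j-i)^{2p+2}\\
&\lesssim\sum_j\lambda_j^{\theta-1}\E_{\lambda_j}(w_j)\lesssim\|f\|_p^p .
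\end{align*}
In the last line we used $\theta<1$. This is \eqref{CSI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-trace}]
Necessity follows from the facts in Sect.~\ref{sub:cap}. For sufficiency, let $u=Vf$ and $\varepsilon>0$. Choose an open set $O$ with $C(O)<\varepsilon$ such that $\tilde u$ is continuous on $X\setminus O$. The set $\{|\tilde u|>t\}\cup O$ is open, and its capacity is at most $C(\{|u|>t\})+\varepsilon$. Letting $\varepsilon\to0$, we get $\mu(\{|\tilde u|>t\})^{p/s}\le K\,C(\{|u|>t\})$. Since $p\le s$, \eqref{CSI} gives
\[
\|\tilde u\|_{L^s(\mu)}^p\le2^p\sum_k2^{kp}\mu(\{|\tilde u|>2^k\})^{p/s}\lesssim K\|f\|_p^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-stable}]
Statement (i) is immediate from \eqref{formula}. For (ii), suppose $\sum_jw_j^{2/p}\ge1$ on $E$. If $r_1p_1=rp$ and $p_1\ge p$, then also $\sum_jw_j^{2/p_1}\ge1$ on $E$, and we apply \eqref{formula} twice.

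If $\delta:=(rp-r_1p_1)/4>0$, then $\sup_j\lambda_j^\delta w_j\ge c(\delta,p)>0$ on $E$. Thus the functions $\lambda_j^\delta w_j/c$ are admissible in \eqref{formula} for $(r_1,p_1)$. Their cost is $c^{-2}$ times the cost of the $w_j$ for $(r,p)$.
\end{proof}

\section{Counterexamples}\label{Sect:Sharp}

From now on, $\theta>1$, or $\theta=1$ and $p\ne2$. We first work on a finite set $X=\{x_1<\dots<x_N\}\subset\R$ with gaps $d_i=x_{i+1}-x_i\le1$, and put $d_N=\infty$. For $b\in\{1,2\}$ and $v:X\to\R$, let
\[
\E^{(b)}(v)=\min\Big\{\int_\R(\varphi'^2+b^2\varphi^2)\,dx:\ \varphi\in H^1(\R),\ \varphi|_X=v\Big\}.
\]
Writing $v_i=v(x_i)$ and solving $\varphi''=b^2\varphi$ off $X$, we find
\begin{equation}\label{graph}
\begin{split}
\E^{(b)}(v)={}&\sum_{i<N}\frac{b}{\sinh bd_i}(v_{i+1}-v_i)^2\\
&+\sum_{i<N}b\tanh\frac{bd_i}2\,(v_i^2+v_{i+1}^2)+b(v_1^2+v_N^2).
\end{split}
\end{equation}
So $\E^{(b)}$ is a Dirichlet form, and its coefficients for $b=1$ and $b=2$ differ by a factor of at most $4$. We mark the associated objects with a superscript $(b)$.

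Given a measure $m$ on $X$, let $g_x=1_{\{x\}}/m(\{x\})$. By H\"older's inequality and its case of equality,
\begin{equation}\label{point}
C^{(b)}(\{x\})=\|V^{(b)}g_x\|_q^{-p}.
\end{equation}

\begin{Prop}\label{prop-chain}
For each $n\ge1$ there are a set $X\supset\{0,1,\dots,n\}$ as above, a measure $m$ on $X$, a number $a>0$, and a function $f\ge0$ with $\|f\|_p=1$, such that
\begin{gather}
\|V^{(b)}g_k\|_q\approx a\,e^{-b(n-k)},\qquad V^{(1)}f(k)\approx a\,e^{-(n-k)},\label{ex1}\\
\int g_0\,\W^{(1)}g_0\,dm\approx a^qe^{-2\gamma n},\label{ex2}
\end{gather}
for $k=0,\dots,n$ and $b=1,2$.
\end{Prop}

\begin{proof}
$\bullet$ Step 1: eigenfunctions. Fix $X$ with $x_1=0$, fix $b$, and give $x_i$ the mass $m_i=\varepsilon^{N+1-i}$. We claim that, as $\varepsilon\to0$, the operator $1+L$ has eigenvalues $\nu_i$ and eigenfunctions $\phi_i$, $1\le i\le N$, with
\begin{equation}\label{eig}
\begin{gathered}
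\nu_im_i\to c_i:=b+b\coth bd_i,\\
\phi_i(x_l)\to e^{-b(x_i-x_l)}\quad(l\le i),\qquad\phi_i(x_l)=O(\varepsilon^{l-i})\quad(l>i).
\end{gathered}
\end{equation}
Let $Q$ be the matrix of $\E^{(b)}$. The eigenvalue equations are
\[
(Q\phi)_l+m_l\phi(x_l)=\nu m_l\phi(x_l),\qquad1\le l\le N .
\]
Substitute $\nu=c/m_i$ and $\phi(x_i)=1$, together with $\phi(x_l)=y_l$ for $l<i$ and $\phi(x_l)=\varepsilon^{l-i}y_l$ for $l>i$. The system becomes polynomial in $(\varepsilon,c,y)$. At $\varepsilon=0$, the function $\phi$ vanishes to the right of $x_i$, and the system reads
\[
(Q\phi)_l=0\ \ (l<i),\qquad(Q\phi)_i=c,\qquad(Q\phi)_l=cy_l\ \ (l>i).
\]
Here $(Q\phi)_l=\varphi'(x_l-)-\varphi'(x_l+)$, where $\varphi$ is the minimizing extension of $\phi$. Hence there is a solution with $y_l=e^{-b(x_i-x_l)}$ for $l<i$ and $c=c_i>0$. The Jacobian is block triangular. Its diagonal blocks are a principal submatrix of the positive definite matrix $Q$, the number $-1$, and $-c_i$ times an identity matrix. The implicit function theorem gives \eqref{eig}.

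In particular, $\nu_i/\nu_{i+1}\to\infty$, so the $\phi_i$ form an orthogonal basis of $L^2(m)$. Moreover,
\begin{equation}\label{basis}
(m_l/m_i)^{1/s}\phi_i(x_l)\to\delta_{il}\quad(1<s<\infty),\qquad\|\phi_i\|_2^2/m_i\to1 .
\end{equation}

$\bullet$ Step 2: potentials. Put $\rho=\varepsilon^{(\theta-1)\gamma}$ and
\[
\omega_i=\lim_{\varepsilon\to0}\rho^{-1}(\nu_i^\theta m_i)^{-\gamma}.
\]
If $\theta=1$, then $\omega_i=c_i^{-\gamma}$. If $\theta>1$, then $\omega_N=c_N^{-\theta\gamma}$ and $\omega_i=0$ for $i<N$. For $x\in X$ we have $Vg_x=\sum_i\nu_i^{-\alpha}\phi_i(x)\phi_i/\|\phi_i\|_2^2$. By \eqref{eig} and \eqref{basis},
\begin{equation}\label{limitV}
(m_i/\rho)^{1/q}\,Vg_x(x_i)\to\omega_i^{1/q}e^{-b(x_i-x)}1_{\{x_i\ge x\}}.
\end{equation}
Similarly, with $\psi(t)=t^\theta e^{-t}$,
\[
t^\theta T_tg_0(0)=\sum_i\frac{\phi_i(0)^2}{\nu_i^\theta\|\phi_i\|_2^2}\,\psi(\nu_it).
\]
In the variable $\log t$, the functions $\psi(\nu_it)$ are translates of one function in $L^\gamma(\R)$, and the distances between the translates tend to infinity. Consequently,
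\begin{equation}\label{limitW}
\rho^{-1}\int g_0\,\W g_0\,dm\to\Big(\int_0^\infty\psi^\gamma\frac{dt}t\Big)\sum_i\omega_ie^{-2\gamma bx_i}.
\end{equation}

$\bullet$ Step 3: the choice of $X$. For positive integers $l,l'$, take
\[
X=\big(l^{-1}\Z\cap[0,n]\big)\cup\big(l'^{-1}\Z\cap[n,n+1]\big),
\]
and put $B_0=\sum_{x_i<n}\omega_i$ and $B=\sum_{x_i\ge n}\omega_i$. The values of $B$ for $b=1$ and $b=2$ are comparable. We claim that $l,l'$ can be chosen so that $B_0\le e^{-2qn}B$ for both values of $b$.

If $\theta>1$, then $B_0=0$. If $\theta=1$, then $c_i\approx1/d_i$ for $i<N$, so that
\[
B_0\approx n\,l^{1-\gamma},\qquad B\approx1+l'^{\,1-\gamma}.
\]
In this case $\gamma\ne1$. We take $l'=1$ and $l$ large if $\gamma>1$, and $l=1$ and $l'$ large if $\gamma<1$.

With this choice, for $0<s\le2q$ and $k=0,\dots,n$,
\[
Be^{-s(n+1-k)}\le\sum_{x_i\ge k}\omega_ie^{-s(x_i-k)}\le2Be^{-s(n-k)} .
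\]
Using the values of $B$ and $\omega_i$ for $b=1$, set
\[
a=(\rho B)^{1/q},\qquad f(x_i)=\Big(\frac{\omega_i}{Bm_i}\Big)^{1/p}1_{\{x_i\ge n\}}.
\]
Then $\|f\|_p=1$. Since $Vf(k)=\int f\,Vg_k\,dm$, the estimates \eqref{ex1} and \eqref{ex2} follow from \eqref{limitV} and \eqref{limitW} once $\varepsilon$ is small enough.
\end{proof}

\begin{Rem}
The trace criterion of Corollary \ref{cor-trace} also fails in this range, with $s=p$. For $b=1$, let $\mu$ give the mass $C(\{k\})\approx a^{-p}e^{p(n-k)}$ to each of the points $k=0,\dots,n$. These masses are comparable to a geometric sequence, so $\mu(E)\lesssim C(E)$ for all $E$. On the other hand, $\int(Vf)^pd\mu\approx n$. On the disjoint union of the chains for $n=1,2,\dots$, we obtain a measure which satisfies the capacity condition but not the trace inequality.
\end{Rem}

We transfer these examples to a surface by the classical approximation of a graph by rooms joined with thin tubes (cf.\ \cite{CdV}).

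Fix one chain $(X,m,\E^{(b)})$ and add a vertex $\partial$. By \eqref{graph},
\[
\E^{(b)}(v)=\sum_{e=xy}a_e\big(v(x)-v(y)\big)^2,\qquad v(\partial):=0,
\]
where $e$ runs over the edges of a graph on $X\cup\{\partial\}$ and $a_e>0$. Fix also a smooth rotationally symmetric collar which joins the exterior of the unit disc in $\R^2$ to a flat cylinder of circumference $1$.

Let $\delta>0$ be small. For each vertex $x$, take a flat square torus. For each edge at $x$, replace a disc of radius $\delta^2$ by the collar scaled by $\delta^2$; the mutual distances of these discs are taken comparable to the side of the torus. Choose the side so that the resulting \emph{room} $D_x$ has area $\delta\,m(\{x\})$ if $x\in X$. The room $D_\partial$ has area $1$ and two spare holes of fixed size. For each edge $e=xy$, join $D_x$ to $D_y$ by a flat cylinder of circumference $\delta^2$ and length $\delta/a_e$. Call the result $\Sigma_\delta$.

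Let $M$ be any complete surface obtained by attaching something to the spare holes of $\Sigma_\delta$. We equip $M$ with the measure $\delta^{-1}dA$. This normalization does not change the Laplacian, and it multiplies both sides of \eqref{Wolff} and \eqref{CSI} by the same factor. The map $\iota v=\sum_{x\in X}v(x)1_{D_x}$ is then an isometry of $L^s(X)$ into $L^s(M)$ for every $s$.

\begin{Lem}\label{lem-surface}
Let $v:X\to\R$, $t>0$ and $1<s<\infty$. Then, uniformly in $M$,
\[
\|V^M\iota v-\iota Vv\|_s+\|T_t^M\iota v-\iota T_tv\|_s\to0\qquad\text{as }\delta\to0 .
\]
\end{Lem}

\begin{proof}
The constants $K$ below may depend on the chain, but not on $\delta$ or $M$. For $\varphi\in H^1(M)$, let $\varphi_x$ be its mean over $D_x$. Let $\varphi_{e,x}$ be its mean over the circle where the cylinder $e$ meets $D_x$.

Radial integration compares $\varphi_{e,x}$ with the mean over a concentric annulus whose size is comparable to the side of the torus. Poincar\'e's inequality on $D_x$ compares that mean with $\varphi_x$; its scale-invariant constant is independent of $\delta$, as one sees by extending $\varphi$ into the removed discs. Hence
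\[
|\varphi_{e,x}-\varphi_x|^2\le K\log\frac1\delta\int_{D_x}|\nabla\varphi|^2dA\le K\delta\log\frac1\delta\;\E^M(\varphi).
\]
Also $\varphi_\partial^2\le\delta\|\varphi\|_2^2$.

Let $\bar v$ equal $v(x)$ on $D_x$, be affine along the cylinders, and vanish elsewhere. The cylinders have measure $O(\delta^2)$, so $\|\bar v-\iota v\|_2\to0$. Integrating along the cylinders, we obtain
\begin{align*}
\E^M(\bar v,\varphi)&=\sum_{e=xy}a_e\big(v(x)-v(y)\big)(\varphi_{e,x}-\varphi_{e,y})\\
&=\langle\iota Lv,\varphi\rangle+o(1)\,\E_1^M(\varphi)^{1/2}.
\end{align*}
Thus $z=\bar v-G_1^M\iota(1+L)v$ satisfies $|\E_1^M(z,\varphi)|\le o(1)\,\E_1^M(\varphi)^{1/2}$ for all $\varphi$. Taking $\varphi=z$ gives $\|z\|_2\to0$. Since $X$ is finite, it follows that $\|G_1^M\iota-\iota G_1\|_{2\to2}\to0$.

By polynomial approximation, $\|F(G_1^M)\iota-\iota F(G_1)\|_{2\to2}\to0$ for every $F\in C[0,1]$. The choices $F(y)=y^\alpha$ and $F(y)=e^{-t/y}$ prove the lemma for $s=2$. The differences are bounded in $L^1\cap L^\infty$, so the other values of $s$ follow from H\"older's inequality.
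\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
For each $n$, take the chains of Proposition \ref{prop-chain} and form $\Sigma_{\delta_n}$, with $\delta_n$ to be chosen. Join these blocks in a sequence through their spare holes, using smooth tubes of length at least $1$, and cap the one hole left over. This gives a complete connected surface $M$ with two metrics, corresponding to $b=1$ and $b=2$. They differ only in the lengths of the cylinders, by a factor of at most $4$, so they are bi-Lipschitz equivalent.

Since Lemma \ref{lem-surface} is uniform in $M$, each $\delta_n$ can be chosen independently of the others. We take it small enough for the estimates below, in which the measure is $\delta_n^{-1}dA$ and $b=1$ unless stated otherwise.

(i) Let $\mu$ have the density $\iota g_0$. Since $T_t^M\iota g_0\le e^{-t}\|g_0\|_\infty$, we can use Lemma \ref{lem-surface} and dominated convergence in $t$. Together with \eqref{ex1} and \eqref{ex2}, this gives
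\[
\frac{\int\W\mu\,d\mu}{\|V^M\mu\|_q^q}\approx e^{(q-2\gamma)n}=e^{(2-q)n}.
\]
If $p\ne2$, this ratio tends to $0$ or to $\infty$ with $n$.

(ii) By \eqref{ex1}, there is $c=c(r,p)>0$ such that $Vf(k)\ge2t_k$, where $t_k=c\,a\,e^{k-n}$. Let $U_k$ be the open set of interior points of $D_k$ at which $V^M\iota f>t_k$. By Lemma \ref{lem-surface}, $U_k$ has at least half the measure of $D_k$.

If $h\ge0$ and $V^Mh\ge1$ a.e.\ on $U_k$, then
\[
\tfrac12\le\langle V^Mh,\iota g_k\rangle\le\|h\|_p\,\|V^M\iota g_k\|_q .
\]
This argument applies to both metrics. By Lemma \ref{lem-surface} and \eqref{ex1},
\begin{equation}\label{lowercap}
C^{(b)}(U_k)\gtrsim a^{-p}e^{bp(n-k)},\qquad b=1,2 .
\end{equation}
Therefore
\[
\int_0^\infty C^{(1)}(\{V^M\iota f>t\})\,d(t^p)\ge\sum_{k=1}^n(t_k^p-t_{k-1}^p)\,C^{(1)}(U_k)\gtrsim n,
\]
whereas $\|\iota f\|_p=1$.

(iii) The function $\iota f/t_0$ shows that $C^{(1)}(U_0)\lesssim a^{-p}e^{pn}$. By \eqref{lowercap}, $C^{(2)}(U_0)\gtrsim a^{-p}e^{2pn}$. The ratio of the two capacities is thus unbounded as $n\to\infty$.
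\end{proof}

\end{document}
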